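\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Lattice stick numbers of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality relating the number of sticks and the writhe of a polygon in the cubic lattice to its Kauffman and HOMFLY polynomials. With a matching construction, it determines the lattice stick number of every alternating knot up to an error linear in the number $t$ of twist regions: $2c(K)-t+6\le s_L(K)\le 2c(K)+2t+4$. For 2-bridge knots and their connected sums we prove the optimal bound $s_L(K)\le 2c(K)+6$, with equality whenever all entries of the Conway notations are positive and even. This gives exact values for exponentially many hyperbolic knots.
\end{abstract}

\maketitle

\section{Introduction}

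A {\em lattice presentation\/} of a knot $K$ is a polygon of type $K$ running along edges of the cubic lattice. Its maximal straight segments are its {\em sticks\/}, and the {\em lattice stick number\/} $s_L(K)$ is the least number of sticks in such a polygon. The basic problems are to compute $s_L(K)$ and to compare it with the crossing number $c(K)$.

Janse van Rensburg and Promislow \cite{JP} showed that $s_L(K)\ge 6b(K)$, where $b(K)$ is the bridge number. Adams et al.\ \cite{A} found infinite families attaining this bound, including the $(p,p+1)$-torus knots. To our knowledge, the other known values for knots come from case analyses of polygons with few sticks: $s_L(4_1)=14$ by Huh and Oh \cite{HO}, and $s_L(5_1)=s_L(5_2)=16$ by Huang and Yang \cite{HY}. For nontrivial knots other than the trefoil,
\[ 3\sqrt{c(K)+2}\le s_L(K)\le 3c(K)+2 , \]
where the lower bound is from \cite{A} and the upper bound is due to Hong, No and Oh \cite{HNO}. Two earlier results point to the coefficient $2$. Kim and No \cite{KN} built the rational link of type $p/q$ from $2p+6$ sticks, which is $2c+6$ when $q=1$. Also, a two-component lattice link with linking number $n$ and a planar component has at least $4n+4$ sticks \cite{A}.

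In this paper we show that $2$ is the correct coefficient for alternating knots, up to an error which depends only on the number of twist regions. The {\em twist regions\/} of a diagram are the classes of crossings under the equivalence relation generated by being corners of a common bigon face.

\begin{theorem}\label{thm:alt}
Let a nontrivial knot $K$ have a reduced alternating diagram with $t$ twist regions, of which $t_o$ have an odd number of crossings. Then
\[ 2c(K)-t_o+6\le s_L(K)\le 2c(K)+2t+4 . \]
The upper bound holds for every nontrivial knot, with $t$ counted in any minimal crossing diagram.
\end{theorem}

A hyperbolic alternating knot has such a diagram with $\frac{v_8}{2}(t-2)\le\operatorname{vol}(K)$, where $v_8=3.66\ldots$ \cite{L,AST}. So for these knots
\[ |s_L(K)-2c(K)|\le 1.1\operatorname{vol}(K)+8 . \]
For a large family we can remove the error altogether.

\begin{theorem}\label{thm:two}
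If $K$ is a 2-bridge knot or a connected sum of 2-bridge knots, then $s_L(K)\le 2c(K)+6$. If every summand has, up to mirror image, a Conway notation with positive even entries, then
\[ s_L(K)=2c(K)+6 . \]
\end{theorem}

For example, $s_L(6_1)=18$ and $s_L(8_1)=s_L(8_3)=s_L(8_{12})=22$, and the sum of $n$ figure-eight knots has lattice stick number $8n+6$. For each even $c\ge6$ the equality covers at least $2^{c/2-3}$ hyperbolic knots with $c$ crossings.

The lower bounds come from the following inequality, which holds for all knots. Our conventions are fixed in Section \ref{sec:writhe}.

\begin{theorem}\label{thm:ineq}
Let $P$ be a nonplanar lattice presentation of a knot $K$, with $N$ sticks and writhe $W$. If the monomial $a^ru^s$ occurs in the Kauffman or the HOMFLY polynomial of $K$, then
\[ |r+W|\le \frac{N-6}{4}+\frac s2 . \]
\end{theorem}

In form this resembles the inequalities of Morton, Franks and Williams \cite{M,FW} and of Rudolph \cite{Rd}, and like them it is proved by skein induction. Here the induction has to be carried out among lattice polygons.

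We do not determine the best coefficient of $c(K)$ in an upper bound valid for all knots. Odd twist regions also leave a gap: for the $(2,q)$-torus knot we show that $s_L$ is $2q+5$ or $2q+6$.

\section{Writhe and Kauffman polynomial}\label{sec:writhe}

We use the Dubrovnik form of the Kauffman polynomial \cite{K}, and call its second variable $u$ since $z$ is a coordinate. Let $[D]$ be the regular isotopy invariant of unoriented diagrams with
\[ [D_+]-[D_-]=u\,([D_0]-[D_\infty]) . \]
Here $D_\pm$ have a positive and a negative crossing at some point, $D_0$ is the oriented smoothing there, and $D_\infty$ is the other smoothing. The empty diagram has value $1$, a positive curl multiplies $[D]$ by $a$, and a disjoint circle multiplies it by $\delta=1+(a-a^{-1})u^{-1}$. The Kauffman polynomial of a knot is $F_K=a^{-w(D)}\delta^{-1}[D]$, where $w(D)$ is the sum of the signs of the crossings.

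We need three standard facts. The exponents of $u$ in $[D]$ are at least $-\mu$, where $\mu$ is the number of components. Taking the mirror image substitutes $(a^{-1},-u)$ for $(a,u)$. Finally, $F_K$ is multiplicative under connected sum.

The HOMFLY polynomial is defined in the same way for oriented diagrams, with the term $[D_\infty]$ omitted and $\delta=(a-a^{-1})u^{-1}$. Our proof of Theorem \ref{thm:ineq} applies to it after these two changes, so we treat only the Kauffman polynomial.

To find monomials in $F_K$ we use Legendrian fronts. A {\em ruling\/} of a front is a set of crossings, called {\em switches\/}, with the following properties. Replacing each switch by two horizontal strands leaves closed curves, each with two cusps and no self-crossing. The two strands at a switch lie on different curves. Lastly a normality condition holds at each switch. We only need to know that it holds when the upper strand is the bottom of its curve and the lower strand is the top of its curve. The next result is Theorem 3.1 of \cite{Rt}.

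\begin{theorem}[Rutherford]\label{thm:R}
Let $D$ be the diagram of a front with $V$ left cusps. The coefficient of $a^{V-1}$ in $\delta^{-1}[D]$ is $\sum_\rho u^{|\rho|-V+1}$, where $\rho$ runs over the rulings of the front.
\end{theorem}

From now on a {\em lattice link\/} is an oriented polygonal link whose sticks are parallel to the axes. We allow real coordinates, because increasing homeomorphisms of the three axes move any such link into the cubic lattice. Its number of sticks is $N(L)$ and its number of components is $\mu(L)$. We call $L$ {\em spatial\/} if every component has $x$-sticks, $y$-sticks and $z$-sticks.

For a generic vector $v$, let $L_v$ be the diagram of $L$ seen from direction $v$. Then $w(L_v)$ is the total linking number of $L$ with $L+\varepsilon v$ for small $\varepsilon>0$. This translate is disjoint from $L$ whenever $v$ has no zero coordinate. Hence $w(L_v)$ depends only on the pair of opposite open octants containing $\pm v$. Choose $v_1,\dots,v_4$, one from each pair, and define the {\em writhe\/}
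\[ W(L)=\frac14\sum_{i=1}^4 w(L_{v_i}) . \]
This agrees with the Gauss integral by a result of Lacher and Sumners \cite{LS}. It stays constant when $L$ moves through lattice links and no stick degenerates. Put
\[ \Lambda(L)=a^{W(L)-w(L_v)}[L_v]\in\mathbb Z[a^{\pm1/4},u^{\pm1}] . \]
This is $a^{W(L)}$ times an isotopy invariant, so it does not depend on $v$. It does not depend on the orientation either, since reversing a component changes all $w(L_v)$ by the same amount. For a knot, $\Lambda(P)=a^{W}\delta F_K$.

We shall meet polygons with {\em double points\/}, where an $x$-stick and a $y$-stick cross at interior points. A double point can be resolved inside a tiny ball as one of two crossings or one of two smoothings. For the resulting links we define $W$ and $\Lambda$ by the same formulas, choosing the $v_i$ first and the balls afterwards.

A smoothing can be performed with two extra sticks. Cut both sticks at the double point and rejoin them to form two opposite corners. Then separate the corners by sliding one half of the $x$-stick slightly in the $y$-direction, along with the arc which joins it to the next $y$-stick.

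\begin{lemma}\label{lem:skein}
The four resolutions of a double point satisfy
\[ \Lambda(L_+)-\Lambda(L_-)=u\,(\Lambda(L_0)-\Lambda(L_\infty)) . \]
\end{lemma}

\begin{proof}
In each direction $v_i$ the four diagrams are related as in the skein relation. So it suffices to show that the differences between their writhes do not depend on $i$, for some choice of orientations. The writhes of $L_\pm$ exceed that of $L_0$ by $\pm1$ in every direction. If the two strands lie on different components of $L_+$, then reversing one of them makes $L_\infty$ the oriented smoothing, and the same argument applies. Otherwise two components of $L_0$ pass through the ball. After reversing one of them, $L_0$ and $L_\infty$ can be oriented alike outside the ball, and then they have equal writhes in every direction.
\end{proof}

Suppose that three consecutive sticks have mutually perpendicular unit directions $d_1,d,d_2$. The {\em torsion\/} of the middle stick is $\tau=\det(d_1,d,d_2)=\pm1$.

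At any corner of a spatial link we can {\em insert\/} a short stick in the third direction. For instance, at a corner between an $x$-stick and a $y$-stick, slightly raise or lower the arc from the corner to the next $z$-stick, and close the gap by a $z$-stick. Both values of the torsion are available.

\begin{lemma}\label{lem:insert}
Inserting a short stick of torsion $\tau$ increases $W$ by $\tau/4$, and so multiplies $\Lambda$ by $a^{\tau/4}$. If the insertion turns a double point into a crossing, the same holds in comparison with the link having that crossing.
\end{lemma}

\begin{proof}
Away from the corner the four diagrams have the same crossings as before. Let $h$ be the length of the new stick. The vectors from interior points of the preceding stick to interior points of the following one have the form $\alpha d_1+hd+\beta d_2$ with $\alpha,\beta>0$. So for small $h$ a new crossing appears in exactly one of the four diagrams, namely the one for which $\pm v_i$ lies in the octant spanned by $d_1,d,d_2$. Its sign is $\det(d_2,d_1,d)=\tau$.
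\end{proof}

\section{Cyclic presentation and the polynomial inequality}

A corner is {\em forward\/} if it leads from an $x$-stick to a $y$-stick, from a $y$-stick to a $z$-stick, or from a $z$-stick to an $x$-stick. Otherwise it is {\em backward\/}. A lattice link is {\em cyclic\/} if all its corners are forward. Each component of a cyclic link has $3m$ sticks for some $m\ge2$.

Inserting a stick at a backward corner replaces it by two forward corners. If the new stick has torsion $+1$, then $N$ increases by $1$ and $\Lambda$ is multiplied by $a^{1/4}$. This proves the following.

\begin{lemma}\label{lem:cyclic}
Every spatial link $L$ is isotopic to a cyclic link $L'$ with $a^{-N(L')/4}\Lambda(L')=a^{-N(L)/4}\Lambda(L)$.
\end{lemma}

Number the sticks of each component of a cyclic link cyclically. The {\em level\/} $\ell_k$ is the coordinate of the terminal point of stick $k$ on the axis parallel to that stick. Thus stick $k$ runs from $\ell_{k-3}$ to $\ell_k$, and its two constant coordinates are $\ell_{k-1}$ and $\ell_{k-2}$. Its {\em sign\/} $\epsilon_k$ is the sign of $\ell_k-\ell_{k-3}$, and its torsion is
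\[ \tau_k=\epsilon_{k-1}\epsilon_k\epsilon_{k+1} . \]

The choices of levels with prescribed signs form an open convex cone. We call a choice {\em generic\/} if on each axis the levels are distinct. Any two sticks are constant in some common coordinate, so for a generic choice they can meet only if they are adjacent. Hence generic choices give embedded links, and $\Lambda$ depends only on the orders of the levels on the three axes. Every cyclic link can be perturbed to a generic one. In particular, $\Lambda$ takes finitely many values on cyclic links with a given number of sticks.

\begin{lemma}\label{lem:neg}
A cyclic polygon with $n>6$ sticks has a stick of torsion $-1$ which points in the same direction as another of its sticks.
\end{lemma}

\begin{proof}
Call a stick {\em lonely\/} if no other stick points in the same direction. Each axis has at least three sticks, so at most one of them is lonely. Thus there are at most three lonely sticks.

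We have $\tau_{k+1}\tau_{k+2}=\epsilon_k\epsilon_{k+3}$. Both signs occur on each axis, so some stick has torsion $-1$. Suppose that every such stick $k$ is lonely. Then $\epsilon_k\epsilon_{k+3}=-1$, so stick $k+1$ or stick $k+2$ also has torsion $-1$. Going around the polygon, we find at least $n/2>3$ lonely sticks, a contradiction.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:main}
If $L$ is spatial and $a^ru^s$ occurs in $\Lambda(L)$, then $r\le \frac14N(L)+\frac12 s$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample. By Lemma \ref{lem:cyclic}, any counterexample gives a cyclic one with the same $s$ and $\mu$. The integers $s+\mu$ and $N-6\mu$ are nonnegative for cyclic counterexamples. Choose one with $s+\mu$ minimal, and subject to this with $N-6\mu$ minimal. Now fix $s$, $\mu$ and $N$, and among cyclic counterexamples with these values choose $L$ with $r$ maximal. We may take $L$ to be generic. Let $C$ be its cone.

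Call a Laurent polynomial {\em negligible\/} if it contains no monomial $a^{r'}u^s$ with $r'>N/4+s/2$. The minimality assumptions, applied to the exponent $s-1$, show that
\begin{equation}\label{eq:small}
u\,a^{(N+2-N(M))/4}\Lambda(M)\ \text{ is negligible}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] $M$ is spatial and has at most $\mu$ components;
\item[(ii)] $M$ is cyclic and has $\mu+1$ components and $N+3$ sticks.
\end{itemize}
Indeed, in (i) the first minimized quantity drops. In (ii) it is unchanged and the second drops by $3$.

\medskip
{\em Step 1. The monomial $a^ru^s$ occurs in $\Lambda$ for every generic link in $C$.}

Two generic points of $C$ are joined by a path in $C$ along which only one pair of levels coincides at a time. So we must show that $\Lambda$ changes negligibly when two levels pass each other. Permuting the axes cyclically, we may assume that they are $z$-levels.

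At that moment two arcs $A$ and $B$ lie in one horizontal plane, and each consists of an $x$-stick and a $y$-stick. They are not joined by a single $z$-stick, because we stay in $C$. Hence they have no $x$-level or $y$-level in common. They therefore meet in at most two double points, and there are no other intersections. Let $L^A$ be the nearby link with $A$ above $B$, and $L^B$ the one with $B$ above $A$. If $A$ and $B$ are disjoint, then $\Lambda(L^A)=\Lambda(L^B)$.

Suppose that there is one double point. By Lemma \ref{lem:skein}, it suffices to show that $u\Lambda(M)$ is negligible for each smoothing $M$. This $M$ has $N+2$ sticks. It is spatial, since each of its two new horizontal arcs contains a corner and ends at $z$-sticks. So (i) applies unless $M$ has $\mu+1$ components. In that case $M$ is the oriented smoothing, and exactly one of its corners is backward. Insert a stick of torsion $+1$ there. The resulting link $M'$ satisfies (ii), and $u\Lambda(M)=ua^{-1/4}\Lambda(M')$ is negligible.

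Suppose that there are two double points $p$ and $q$. The parts of $A$ and $B$ between them form a rectangle with opposite corners $p$ and $q$. A smoothing at $p$ turns $A\cup B$ into two new arcs. For one of the two smoothings, $q$ lies on both new arcs. Either crossing at $q$ is then obtained by raising one arc slightly. This gives a spatial link with $N+2$ sticks, and its contribution is negligible exactly as above.

For the other smoothing at $p$, one new arc runs around the rectangle and crosses itself at $q$. Insert a stick of torsion $+1$ at the corner $p$ of the rectangle. This gives a spatial link $M'$ with $N+3$ sticks and a definite crossing at $q$. Exchanging names if necessary, assume that $A$ is above $B$ there. If the smoothing is the oriented one, then the corner $p$ of the rectangle lies between the two forward corners of $A$ and $B$. So it was the unique backward corner, and $M'$ is cyclic. Thus $M'$ satisfies (i) or (ii), and by Lemma \ref{lem:insert} the contribution $ua^{-1/4}\Lambda(M')$ is negligible.

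We have shown that changing the crossing at $p$ changes $\Lambda$ negligibly, provided that $A$ is above $B$ at $q$. The half-turn about the vertical axis of the rectangle preserves torsion, exchanges $p$ with $q$, and exchanges the part on $A$ with the part on $B$. So an insertion of torsion $+1$ at the corner $q$ puts $B$ above $A$ at $p$. Hence changing the crossing at $q$ changes $\Lambda$ negligibly, provided that $B$ is above $A$ at $p$. We now pass from $L^A$ to $L^B$ by changing first the crossing at $p$ and then the crossing at $q$.

\medskip
{\em Step 2. Every component of $L$ has six sticks.}

Otherwise let $k$ be a stick given by Lemma \ref{lem:neg} in a larger component. We may assume that it is a $z$-stick. The other $z$-sticks of that component have both signs. So there is a choice of levels with $\ell_k=\ell_{k-3}$, with no other coincidence, and with all other signs unchanged. Let $L_*$ be the resulting configuration of $N-1$ sticks.

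On one side of $L_*$ lies a generic link in $C$, and by Step 1 we may take it to be $L$. On the other side lies a cyclic link $\widetilde L$ with $N$ sticks, in which stick $k$ is reversed and has torsion $+1$.

The only possible singularity of $L_*$ is a double point of sticks $k-2$ and $k+2$. If there is none, Lemma \ref{lem:insert} gives $\Lambda(L)=a^{-1/2}\Lambda(\widetilde L)$. If there is one, then $a^{1/4}\Lambda(L)$ and $a^{-1/4}\Lambda(\widetilde L)$ are the polynomials of its two resolutions as a crossing. Writing $M_0$ and $M_\infty$ for the smoothings, we get
\[ \Lambda(L)-a^{-1/2}\Lambda(\widetilde L)=\pm ua^{-1/4}\bigl(\Lambda(M_0)-\Lambda(M_\infty)\bigr) . \]

The link $M_\infty$ is spatial with $\mu$ components and $N+1$ sticks. By \eqref{eq:small} even $ua^{1/4}\Lambda(M_\infty)$ is negligible. The link $M_0$ consists of a cyclic link with $N-3$ sticks and a horizontal rectangle. Slightly raise one half of the rectangle, inserting $z$-sticks at its two backward corners. These sticks have opposite torsions, so the local computation in Lemma \ref{lem:insert} shows that $\Lambda$ does not change. The new link satisfies (ii), so $ua^{-1/4}\Lambda(M_0)$ is negligible too.

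In both cases $a^{r+1/2}u^s$ occurs in $\Lambda(\widetilde L)$. This contradicts the maximality of $r$.

\medskip
{\em Step 3. The remaining case.}

A cyclic hexagon runs along six edges of a box, so it is unknotted. It is symmetric about the center of the box. This symmetry reverses all crossing signs, so the writhe is $0$. By Step 1 we may translate the components of $L$ far apart, and then $\Lambda(L)=\delta^\mu$. Each monomial $a^ru^s$ of $\delta^\mu$ has $r-s/2\le 3\mu/2=N/4$. So $L$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Give $a^ru^s$ the weight $r-s/2$. The maximal weight of a Laurent polynomial is additive under products, and that of $\delta$ is $3/2$. Since $\Lambda(P)=a^W\delta F_K$, Lemma \ref{lem:main} gives $r+W-s/2\le N/4-3/2$ for every monomial of $F_K$. The mirror image of $P$ gives the same bound for $-r-W-s/2$.
\end{proof}

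The inequality is sharp for every $N\ge6$. Indeed, inserting $N-6$ sticks of torsion $+1$ into a cyclic hexagon gives an unknot with $W=(N-6)/4$.

To eliminate the writhe, define
\[ \beta(K)=\max\left(r-\frac s2\right)+\max\left(-r-\frac s2\right), \]
with both maxima taken over the monomials $a^ru^s$ of $F_K$. This invariant is additive under connected sum, and Theorem \ref{thm:ineq} shows that every nontrivial knot satisfies
\begin{equation}\label{eq:beta}
s_L(K)\ge 2\beta(K)+6 .
\end{equation}

\section{Diagonal presentation and spirals}

Following \cite{HNO}, we place all $z$-sticks in the plane $y=x$. We call them {\em posts\/}, and the post over $(p,p)$ has {\em position\/} $p$. For $p<q$, an {\em arch\/} is a pair of sticks joining $(p,p,h)$ to $(q,q,h)$. It is a {\em front\/} arch if its corner is $(q,p,h)$ and a {\em back\/} arch if its corner is $(p,q,h)$. In the projection to the plane $y=x$, a front arch passes over the posts between its ends and a back arch passes under them.

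Our polygons consist of posts and horizontal arcs made of arches, each arc at its own height. There are as many posts as horizontal arcs. We define the {\em cost\/} of a horizontal arc to be its number of sticks plus one, so that the total cost is the number of sticks of the polygon.

A {\em spiral\/} of length $k$ about a central post at position $p$ is a chain of $k$ arches, alternately front and back, through positions $p_0,\dots,p_k$. These lie alternately on the two sides of $p$, and $p_{i+2}$ is strictly between $p_i$ and $p$. Apart from the central post and a post attached at $p_k$, no post between $p_0$ and $p_1$ may meet that height. A spiral is a simple arc of cost $2k+1$.

Suppose that the post at the inner end $p_k$ goes upward. Lifting the spiral more and more towards that end turns it into a helix. So the spiral and the central post form a vertical twist with $k$ crossings, with the outer end $p_0$ at the bottom. If the post at $p_k$ goes downward, the outer end is at the top. Exchanging front and back reverses the handedness.

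We call a lattice polygon {\em capped\/} if its highest and its lowest horizontal plane each meet it in one arc of two sticks. The next lemma is the composition method of \cite{A}.

\begin{lemma}\label{lem:sum}
If two knots have capped presentations with $N_1$ and $N_2$ sticks, their connected sum has one with $N_1+N_2-6$ sticks.
\end{lemma}

\begin{proof}
Put the second polygon above the first. Rotate it about a vertical axis by a multiple of $90^\circ$, rescale its $x$- and $y$-coordinates and translate it, so that the ends of its lowest arc lie directly above the ends of the highest arc of the first. A further half-turn exchanges the two ends, so we can match orientations. Delete the two arcs and merge the four adjoining $z$-sticks into two.
\end{proof}

\begin{lemma}\label{lem:2b}
A 2-bridge knot $K$ has a capped presentation with $2c(K)+6$ sticks.
\end{lemma}

\begin{proof}
Up to mirror image, $K$ has a Conway notation with positive entries whose sum is $c(K)$ and whose first and last entries are at least $2$. Replace the first entry $e$ by the two entries $1,e-1$. If the length is now even, replace the last entry $e'$ by $e'-1,1$. These changes preserve the knot up to mirror image. So we may assume that $K$ is the plat closure of
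\[ \sigma_2^{e_1}\sigma_1^{-e_2}\sigma_2^{e_3}\cdots\sigma_1^{-e_{n-1}}\sigma_2^{e_n} , \]
where $n\ge3$ is odd, $e_1=1$, all $e_i$ are positive and $\sum e_i=c(K)$. This diagram is alternating. We build it from the bottom, always choosing new positions distinct from earlier ones. The fourth strand will be a single post at a position $d$ greater than all others.

A factor $\sigma_2^e\sigma_1^{-f}$ is realized by one horizontal arc. Choose a position $m$ between the first and second posts. Take a spiral of length $e$ with outer end $m$, whose inner end is the top of the second or third post and whose center is the other one. The parity of $e$ decides which is which. Continue from $m$ with a spiral of length $f$ about the first post, and start a new post upward from its inner end.

Because the diagram alternates, one of the two arches at $m$ is a front arch and the other is a back arch. They lie on opposite sides of $m$, so their sticks at $m$ are collinear. Hence the whole arc costs $2(e+f)$.

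At the bottom we start with two posts joined by an arch, at cost $3$. For the first factor we use the arc just described with $e=1$. We put the inner end of its first spiral at $d$, and let the post there go upward as the fourth strand. This produces the second minimum of the plat.

For the last factor $\sigma_2^{e_n}$ we use a spiral whose outer end is the top of the first post and whose inner end is the top of the second or third post. It costs $2e_n+1$ and produces one maximum. A final arch of cost $3$ joins its central post to the post at $d$. The total cost is $2c(K)+7$.

One more stick is saved as in \cite{HNO}. Suppose that the arch at the foot of the post at $d$ is a back arch; the other case is symmetric. Make the final arch a back arch too. The polygon lies in the half-space $y\le d$ and meets the plane $y=d$ in one arc, consisting of the post at $d$ and two $x$-sticks. Slide this post within the plane until the lower $x$-stick disappears. The upper $x$-stick does not end with length zero, because the positions are distinct. So the resulting polygon is capped and has $2c(K)+6$ sticks.
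\end{proof}

A reduced knot diagram with crossings is {\em prime\/} if no circle meeting it in two points has crossings on both sides. In such a diagram every twist region is a chain of bigons or a single crossing. The chain closes up only in the standard diagram of a $(2,n)$-torus knot, or one with the same projection.

\begin{lemma}\label{lem:upper}
Let $D$ be a prime minimal crossing diagram of a knot, with $c$ crossings and $t$ twist regions. Then the knot has a capped presentation with at most $2c+2t+4$ sticks.
\end{lemma}

\begin{proof}
By minimality each twist region alternates. If $t=1$, Lemma \ref{lem:2b} applies. So let $t\ge2$, and contract each twist region to a vertex. We get a 4-regular plane graph. It has no loop and no cut vertex, since either would contradict primeness.

Such a graph can be redrawn, with the same embedding in the sphere, so that the vertices have distinct heights, all edges are monotone in height, and every vertex except the lowest and the highest has an edge from below and an edge from above \cite{RT}. Bend one outermost edge of the lowest vertex so that it arrives from below, creating a minimum. Treat the highest vertex symmetrically. We realize the new minimum and maximum by arches, at total cost $6$.

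Now go through the vertices from bottom to top, representing edges by posts. The four ends of a twist region form two pairs, one at each end of the twist. Consider a region with $k$ crossings.
\begin{itemize}
\item If one edge comes from below, use it as the center of a spiral, both of whose end posts go upward. Put the outer end on the side of the edge paired with the lower edge.
\item If three edges come from below, use the same construction upside down. The end positions and the center are now prescribed, but only their order matters for the existence of the spiral.
\item If two edges come from below and form a pair, use one as the center of a spiral and end the other at its outer end. The post at the inner end goes upward. This also covers every single crossing with two edges from below.
\item If two edges come from below and belong to different pairs, with $k\ge2$, split the twist into two shorter twists and put one above the other. They have one and three edges from below, so the first two cases apply.
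\end{itemize}
The cost is $2k+1$ in the first three cases and $2k+2$ in the last. The last case does not occur at the lowest or the highest vertex. So the total cost is at most $6+(2c+t)+(t-2)$, and the polygon is capped.
\end{proof}

\section{Proof of Theorems \ref{thm:alt} and \ref{thm:two}}

It remains to estimate $\beta(K)$. We use Ng's fronts for alternating links \cite{N}, and look for rulings with few switches.

\begin{lemma}\label{lem:beta}
Let $D$ be a prime reduced alternating diagram of $K$, with $c$ crossings and $t_o$ odd twist regions. Then $2\beta(K)\ge 2c-t_o$.
\end{lemma}

\begin{proof}
In a twist region with $k$ crossings choose $\lfloor k/2\rfloor$ bigons without common corners. Let $G$ and $G^*$ be the two checkerboard graphs of $D$, with $V$ and $V^*$ vertices. Each chosen bigon corresponds to a face bounded by two parallel edges in one of these graphs. Let $j$ and $j^*$ be the numbers of such pairs of edges in $G$ and $G^*$. Then
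\[ V+V^*=c+2,\qquad 2(j+j^*)=c-t_o . \]

The plane graph $G$ is connected and has no loops or bridges. By \cite[Proposition 11]{N} it can be drawn with disjoint horizontal segments as vertices and disjoint vertical segments as edges, each edge meeting only its two end vertices. We may assume that the edges and the ends of the horizontal segments have distinct horizontal coordinates. In each chosen pair, delete one edge and redraw it very close to the other. This does not change the embedded graph on the sphere.

Replace every horizontal segment by a thin closed curve with two cusps. Replace every vertical segment by a crossing between the top of the lower curve and the bottom of the upper curve. We get a front with $V$ left cusps. Its diagram is alternating with checkerboard graph $G$, so it is $D$ or the mirror image of $D$. The construction for $G^*$ gives the other one, because a crossing has opposite types with respect to the two colors. We name the graphs so that $G$ gives $D$.

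Declare all crossings of this front to be switches, except the $2j$ crossings of the chosen pairs. Resolving the switches restores the $V$ curves, except that two different curves overlap in a small bigon at each chosen pair. Every switch is still between the top of one curve and the bottom of another. So this is a ruling with $c-2j$ switches.

The sum in Theorem \ref{thm:R} has no cancellation. Applying it to both fronts, we find that $\delta^{-1}[D]=a^{w(D)}F_K$ contains the monomials
\[ a^{V-1}u^{c-2j-V+1}\qquad\text{and}\qquad a^{-(V^*-1)}u^{c-2j^*-V^*+1} . \]
Their exponents of $a$ differ by $c$, and their exponents of $u$ add up to $t_o$. Hence $\beta(K)\ge c-t_o/2$.
\end{proof}

We recall that reduced alternating diagrams have minimal crossing number, by the theorem of Kauffman, Murasugi and Thistlethwaite. In particular, the crossing number is additive for alternating knots.

\begin{proof}[Proof of Theorem \ref{thm:alt}]
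Write the given minimal diagram $D$ as a connected sum of prime diagrams $D_1,\dots,D_m$. These are again minimal, and they are alternating if $D$ is. A decomposing circle cannot pass through a bigon, since the corners of that bigon would be nugatory. So each twist region of a summand is a union of twist regions of $D$. Hence the summands have at most $t$ twist regions in total, and at most $t_o$ odd ones.

The lower bound follows from Lemma \ref{lem:beta}, the additivity of $\beta$ and \eqref{eq:beta}. Lemmas \ref{lem:upper} and \ref{lem:sum} give
\[ s_L(K)\le 2c(K)+2t+4m-6(m-1)\le 2c(K)+2t+4 . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The upper bound follows from Lemmas \ref{lem:2b} and \ref{lem:sum}. A Conway notation with positive even entries gives a prime reduced alternating diagram with no odd twist region. If every summand has such a notation, Lemma \ref{lem:beta} and additivity give $\beta(K)\ge c(K)$. Then \eqref{eq:beta} gives $s_L(K)\ge 2c(K)+6$.
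\end{proof}

Finally, the coefficient of $t_o$ in Theorem \ref{thm:alt} cannot be reduced. Let $p,q\ge3$ be coprime, and let $K$ be the closure of the $p$-strand braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^q$. Here $c(K)=t_o=(p-1)q$. Each period is one horizontal arc of $p-1$ arches, alternately front and back and all heading the same way, so it costs $p+1$. Closing the braid takes $2p$ more arches. Thus $s_L(K)\le c(K)+2q+6p$, which is asymptotic to $2c(K)-t_o$ as $p,q\to\infty$.

\end{document}
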